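\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}

\title{The $b$-conjecture for large maps without leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $b$-conjecture of Goulden and Jackson for bipartite maps without
leaves, in any fixed genus and with any fixed number of faces, provided that the
face degrees avoid finitely many hyperplanes. When the vertex degrees are at most
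three, we prove it with at most finitely many exceptions. The proof gives a
subtraction-free recursion for the leading term of each coefficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack polynomials and maps with three degree profiles}

Let $J_\xi$ be the integral Jack symmetric function with parameter $\alpha=1+b$,
and let $j_\xi$ be its squared norm. Goulden and Jackson \cite{GJ} considered the
series
\[
\tau=\sum_\xi \frac{J_\xi(\bp)J_\xi(\bq)J_\xi(\br)}{j_\xi}
\]
in three families of power sums, together with its two expansions
\[
\tau=\sum_{n\ge0}\sum_{\lambda,\mu,\nu\vdash n}
\frac{c^\lambda_{\mu\nu}}{z_\lambda\alpha^{\ell(\lambda)}}\,p_\lambda q_\mu r_\nu,
\qquad
\alpha\log\tau=\sum_{n\ge1}\frac1n\sum_{\lambda,\mu,\nu\vdash n}
h^\lambda_{\mu\nu}\,p_\lambda q_\mu r_\nu .
\]
At $b=1$, the coefficient $h^\lambda_{\mu\nu}$ counts rooted connected bipartite
maps with black degrees $\mu$, white degrees $\nu$ and face half-degrees
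$\lambda$. At $b=0$ it counts the orientable ones. All these maps have Euler genus
\[
g=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]

\begin{conj}[\cite{GJ}]\label{conj}
The coefficients $h^\lambda_{\mu\nu}$ belong to $\mathbb N[b]$ (the
$b$-conjecture), and so do the coefficients $c^\lambda_{\mu\nu}$ (the
Matchings-Jack conjecture).
\end{conj}

Do{\l}\k{e}ga and F\'eray \cite{DF} proved that $h^\lambda_{\mu\nu}$ is a
polynomial of degree at most $g$; in particular it vanishes for $g<0$. By the
duality $\alpha\leftrightarrow1/\alpha$ (see La Croix \cite{LC}), it has a unique
expansion
\begin{equation}\label{refined}
h^\lambda_{\mu\nu}=\sum_{0\le j\le g/2}h_j\,b^{g-2j}\alpha^j .
\end{equation}
Mozgovoy \cite{Moz} showed that the $h_j$ are integers, and his refined
$b$-conjecture asserts that they are non-negative. Ben Dali \cite{BD1} showed that
$c^\lambda_{\mu\nu}\in\mathbb Z[b]$. Only positivity is therefore at stake.

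The main positivity theorems in the subject give up at least one of the three
profiles. Chapuy and Do{\l}\k{e}ga \cite{CD} keep two of them and the length of
the third, which settles the case of one face. The formula of Ben Dali and
Do{\l}\k{e}ga \cite{BDD} for Jack characters sums over all maps of a given face
type. Ben Dali \cite{BD2} found differential equations that control all three
profiles, but their solution involves signs. Thibon \cite{Th} treated hooks
$(k,1^{n-k})$ when $k\le9$ or $g\le4$. For general triples the problem is open
already for $g=2$. There it says that, for any three profiles, the Klein bottle
carries at least as many rooted maps as the torus.

We do not prove Conjecture~\ref{conj} in full. We prove it for almost all large
types of maps without leaves, in every genus and for every number of faces.

\subsection{First main result: positivity}

We call a triple $(\lambda,\mu,\nu)$ \emph{leafless} if $\mu$ and $\nu$ have no
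part equal to $1$. A partition $\lambda$ of length $\ell$ is
\emph{$\rho$-generic} if
\[
|\epsilon_1\lambda_1+\dots+\epsilon_\ell\lambda_\ell|>\rho
\qquad\text{for all non-zero }\epsilon\in\{-1,0,1\}^\ell .
\]
For fixed $\ell$ and $\rho$, this fails for a proportion $O(1/n)$ of the
partitions of $n$ into $\ell$ parts.

\begin{thm}\label{main}
For all $g\ge2$ and $\ell\ge1$ there is a constant $\rho$ with the following
property. Let $(\lambda,\mu,\nu)$ be a leafless triple of partitions of $n$, of
Euler genus $g$, with $\ell(\lambda)=\ell$. Assume that
\begin{enumerate}
\item[(i)] $\lambda$ is $\rho$-generic, or
\item[(ii)] all parts of $\mu$ and $\nu$ are at most $3$, and $n>\rho$.
\end{enumerate}
Then $h_j>0$ for all $0\le j\le g/2$. In particular
$h^\lambda_{\mu\nu}\in\mathbb N[b]$.
\end{thm}

In case (i) the vertex degrees are restricted only by Euler's formula. In case
(ii) the face degrees are arbitrary. For $g\le1$ there is nothing to prove, since
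\eqref{refined} has at most one term and its value at $b=1$ is a number of maps.

\begin{cor}\label{MJ}
For all integers $g$ and $\ell\ge1$ there is a constant $\rho$ such that
$c^\lambda_{\mu\nu}\in\mathbb N[b]$ for every leafless triple of Euler genus $g$ in
which $\lambda$ is $\rho$-generic of length $\ell$.
\end{cor}

\subsection{Second main result: a positive formula for the leading term}

In Definition~\ref{defplus} we introduce numbers $h_j^+\ge0$ by an explicit
recursion without subtractions. Theorem~\ref{main} follows from a comparison of
$h_j$ with $h_j^+$.

\begin{thm}\label{asym}
For $\rho$ large enough, under the assumptions of Theorem~\ref{main}, we have
\[
h_j^+\ge C^{-1}n^{g+v-1}\qquad\text{and}\qquad |h_j-h_j^+|\le C\,n^{g+v-2}
\]
for $0\le j\le g/2$. Here $v$ is the total number of parts larger than $2$ in
$\mu$ and $\nu$, and $C>0$ depends only on $g$ and $\ell$.
\end{thm}

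The idea comes from the classical cases $b=0,1$. A leafless map of given topology
is a subdivision of one of finitely many ribbon graphs. Counting such maps thus
means counting lattice points in cells of metric ribbon graphs, as in the work of
Kontsevich \cite{Ko} and Norbury \cite{No}. Graph series of the same kind appear
in \cite{Th}.

For general $b$ we obtain this structure from the Lax operator of Nazarov and
Sklyanin \cite{NS}, whose interpretation by lattice paths is due to Moll
\cite{Mo} and is used in \cite[Section~3]{BDD}. It yields an exact recursion with
signs, in which every negative term has fewer edges than the leading positive
terms.

\subsection{Outline of the paper}

Section~\ref{prel} recalls the Lax operator and its eigenvectors. In
Section~\ref{rooted} we construct a rooted version of $\tau$ and derive the
recursion. Section~\ref{upper} bounds the terms that we discard.
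Section~\ref{proofs} bounds the remaining terms from below and completes the
proofs.

\section{Notation and preliminaries}\label{prel}

\subsection{The Lax operator}

Unless stated otherwise, $\alpha>0$ is a fixed real number. We equip
$\Lambda=\mathbb R[p_1,p_2,\dots]$ with the Jack scalar product \cite{Mac}, for
which the adjoint of $p_k$ is $p_k^*=\alpha k\,\partial/\partial p_k$. The
coefficient of $p_1^{|\xi|}$ in $J_\xi$ is $1$. We write $\eta\nearrow\xi$ if
$\xi$ is obtained from $\eta$ by adding a box $(i,j)$, and we then put
$\operatorname{ct}(\xi/\eta)=\alpha(j-1)-(i-1)$.

Let $\cH_n$ be the space of sequences $f=(f(x))_{x\ge1}$ such that
$f(x)\in\Lambda$ is homogeneous of degree $n-x$. We give it the scalar product
$\sum_x\langle f(x),f'(x)\rangle$, and we set $f(x)=0$ for $x\le0$. The index $x$
plays the role of the half-degree of a root face. Define
\begin{gather*}
(Lf)(x)=\sum_{k\ge1}p_kf(x+k)+b(x-1)f(x)+\sum_{k\ge1}p_k^*f(x-k),\\
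(Sf)(x)=f(x-1),\qquad \Theta f=\sum_{x\ge1}p_xf(x).
\end{gather*}
For $u\in\Lambda$ put $\iota u=(u,0,0,\dots)$. The operator $L$ is self-adjoint on
$\cH_n$, and the adjoint of $\Theta$ is given by $(\Theta^*u)(x)=p_x^*u$. The
definitions give at once
\begin{equation}\label{shift}
L\iota=S\Theta^*,\qquad LS=\iota\Theta+S(L+b).
\end{equation}

We use two known facts, valid for all $m\ge0$:
\begin{gather}
(L^m\iota J_\eta)(1)\in\mathbb R J_\eta,\label{NS}\\
\Theta L^m\iota J_\eta=\sum_{\xi:\,\eta\nearrow\xi}
\kappa_{\eta\xi}\operatorname{ct}(\xi/\eta)^mJ_\xi .\label{CD}
\end{gather}
Here $\kappa_{\eta\xi}>0$ is the coefficient of $J_\xi$ in $p_1J_\eta$. The first
fact is the theorem of Nazarov and Sklyanin \cite[Theorem~2]{NS}. The second
restates the identity $\Theta L^m\iota=\operatorname{ad}_{D_\alpha}^m(p_1)$ of
\cite[Section~4]{CD}, where $D_\alpha$ is the Laplace--Beltrami operator; see also
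\cite[Section~5]{Th}.

\subsection{Eigenvectors}

The eigenbasis below is due to Mickler and Moll \cite{MM}. We include a proof of
the properties that we need.

\begin{lem}\label{eigen}
The space $\cH_n$ has an orthogonal basis of eigenvectors $\psi_{\eta\xi}$ of $L$,
indexed by the pairs $\eta\nearrow\xi$ with $|\xi|=n$, such that
\[
\psi_{\eta\xi}(1)=J_\eta,\qquad \Theta\psi_{\eta\xi}=J_\xi,\qquad
\frac{\Theta^*J_\xi}{j_\xi}=\sum_{\eta:\,\eta\nearrow\xi}
\frac{\psi_{\eta\xi}}{\|\psi_{\eta\xi}\|^2}.
\]
For each $\eta$, the families $\{\psi_{\eta\xi}\}_{\xi}$ and
$\{\iota J_\eta\}\cup\{S\psi_{\zeta\eta}\}_{\zeta}$ are orthogonal bases of the same
subspace.
\end{lem}

\begin{proof}
For $\eta\vdash n-1$, let $Z_\eta$ be the span of the vectors $L^m\iota J_\eta$.
These spaces are mutually orthogonal, by \eqref{NS} and self-adjointness. The
boxes that can be added to $\eta$ have distinct contents. Hence, by \eqref{CD},
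$\Theta$ maps $Z_\eta$ onto the span of the $J_\xi$ with $\eta\nearrow\xi$.

The dimension of $\cH_n$ is the number of partitions of $n$ with a distinguished
part size. This is also the number of pairs $\eta\nearrow\xi$ with $|\xi|=n$.
Therefore $\cH_n=\bigoplus_\eta Z_\eta$, and $\Theta$ is injective on each
$Z_\eta$.

Let $\psi_{\eta\xi}\in Z_\eta$ be the preimage of $J_\xi$. By \eqref{CD} it is an
eigenvector with eigenvalue $\operatorname{ct}(\xi/\eta)$, so these vectors are
orthogonal. By \eqref{NS}, $\psi_{\eta\xi}(1)$ is a multiple of $J_\eta$.
Extracting the coefficient of $p_1^n$ in $\Theta\psi_{\eta\xi}=J_\xi$ shows that it
equals $J_\eta$. The third formula is the expansion of $\Theta^*J_\xi$ in this
orthogonal basis.

Finally, the vectors $\iota J_\eta$ and $S\psi_{\zeta\eta}$ are orthogonal. By
\eqref{shift} and the formulas just proved, their span is stable under $L$, so it
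contains $Z_\eta$. A diagram has exactly one more addable box than removable
boxes. The two spaces thus have the same dimension.
\end{proof}

\section{The rooted series and its recursion}\label{rooted}

\subsection{Three rooted profiles}

For $a,c,x\ge1$ define
\[
T_{a,c}(x)=\sum_{\eta\nearrow\xi}
\frac{\psi_{\eta\xi}(x)(\bp)\;\psi_{\eta\xi}(a)(\bq)\;\psi_{\eta\xi}(c)(\br)}
{\|\psi_{\eta\xi}\|^2},
\]
and put $T_{0,c}=T_{a,0}=0$. The operators $L,S,\Theta,\iota$ always act on $x$ and
$\bp$.

\begin{prop}\label{eqT}
The following equations hold, and so do their mirror images under the exchange
$(a,\bq)\leftrightarrow(c,\br)$:
\begin{align}
LT_{a,c}&=\sum_{k\ge1}r_kT_{a,c+k}+b(c-1)T_{a,c}+\sum_{1\le k<c}r_k^*T_{a,c-k},
\label{T1}\\
\Theta^*\tau&=\sum_{a,c}q_ar_cT_{a,c},\qquad
r_c^*\tau=\sum_aq_a\Theta T_{a,c},\label{T2}\\
T_{a,1}&=\mathbf 1_{a=1}\,\iota\tau+\sum_cr_c\,ST_{a-1,c}.\label{T3}
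\end{align}
\end{prop}

\begin{proof}
The right-hand side of \eqref{T1} is the Lax operator acting on $c$ and $\br$. In
each term of $T$ the three factors have the same eigenvalue, which gives
\eqref{T1}. Equations \eqref{T2} follow from the formulas for $\Theta\psi$ and
$\Theta^*J$ in Lemma~\ref{eigen}, applied to two factors and to the remaining one
respectively.

For \eqref{T3}, note that
\[
T_{a,1}(x)=\sum_\eta J_\eta(\br)\sum_{\xi:\,\eta\nearrow\xi}
\frac{\psi_{\eta\xi}(x)(\bp)\;\psi_{\eta\xi}(a)(\bq)}{\|\psi_{\eta\xi}\|^2}.
\]
The inner sum does not depend on the choice of an orthogonal basis of $Z_\eta$, so
we may compute it in the second basis of Lemma~\ref{eigen}. The vectors
$\iota J_\eta$ contribute $\mathbf 1_{a=1}\iota\tau$. The vectors
$S\psi_{\zeta\eta}$ contribute the second term, because
$J_\eta(\br)=\sum_cr_c\psi_{\zeta\eta}(c)(\br)$.
\end{proof}

\subsection{Expansion around cycles}

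From now on we substitute $1+q_2$ for $q_2$ and $1+r_2$ for $r_2$. This is allowed,
since the coefficient of each monomial in $\bp$ is a polynomial in $\bq$ and $\br$.
After the substitution, set
\[
F=\alpha\log\tau,\qquad t_{a,c}=T_{a,c}/\tau .
\]
If $\sigma$ and $\pi$ are obtained from $\mu$ and $\nu$ by deleting the parts equal
to $2$, then
\begin{equation}\label{hF}
h^\lambda_{\mu\nu}=n\,[p_\lambda q_\sigma r_\pi]F .
\end{equation}
We need three more operations:
\[
(\nabla u)(x)=x\frac{\partial u}{\partial p_x},\qquad
I=\sum_{k\ge0}S^{2k},\qquad
(f*f')(x)=\sum_{y+z=x}f(y)f'(z).
\]

\begin{lem}\label{base}
The series $F_0=F|_{\bq=\br=0}$ satisfies
$(\nabla F_0)(x)=p_x+b\,\mathbf 1_{x\text{ even}}$.
\end{lem}

\begin{proof}
For $\mu=\nu=(2^k)$ we have $g=2-\ell(\lambda)\le1$. By \eqref{refined}, the
coefficient $h^\lambda_{\mu\nu}$ is then $b^g$ times its value at $b=1$. The
underlying graph is a cycle of length $2k$. It gives one rooted map on the sphere,
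with $\lambda=(k,k)$, and one on the projective plane, with $\lambda=(2k)$. Hence
$F_0=\sum_k(p_k^2+bp_{2k})/2k$.
\end{proof}

\begin{prop}\label{rec}
We have $t_{1,1}=\iota1$, and the following equations and their mirror images
hold:
\begin{align}
t_{2,1}&=I\Big(S\sum_cr_ct_{1,c}+S^2\sum_aq_at_{a,1}\Big),\label{R1}\\
t_{2,2}&=\nabla F-\Big\{\sum_aq_at_{a,2}+\sum_cr_ct_{2,c}
+\sum_{a,c}q_ar_ct_{a,c}\Big\},\label{R2}\\
t_{a,c+2}&=Lt_{a,c}+\nabla F*t_{a,c}
-\Big\{\sum_kr_kt_{a,c+k}+b(c-1)t_{a,c}\Big\}\label{R3}\\
&\qquad-\Big\{\sum_{1\le k<c}k\Big(\alpha\frac{\partial t_{a,c-k}}{\partial r_k}
+\frac{\partial F}{\partial r_k}\,t_{a,c-k}\Big)\Big\},\notag\\
c\,\frac{\partial F}{\partial r_c}&=\Theta t_{2,c}
+\Big\{\sum_aq_a\Theta t_{a,c}\Big\}.\label{R4}
\end{align}
\end{prop}

\begin{proof}
Make the substitution in Proposition~\ref{eqT} and divide by $\tau$, using
\[
\tau^{-1}\circ p_k^*\circ\tau=p_k^*+k\,\partial F/\partial p_k
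\]
and its analogue for $r_k^*$. Equation \eqref{T1} gives \eqref{R3}, and \eqref{T2}
gives \eqref{R2} and \eqref{R4}. Equation \eqref{T3} and its mirror image give
$t_{1,1}=\iota1$ and
\[
t_{2,1}=S\Big(t_{1,2}+\sum_cr_ct_{1,c}\Big),\qquad
t_{1,2}=S\Big(t_{2,1}+\sum_aq_at_{a,1}\Big).
\]
Eliminating $t_{1,2}$ yields \eqref{R1}.
\end{proof}

\subsection{The positive part of the recursion}

By a \emph{component} we mean a coefficient $X=[q_\sigma r_\pi]F$ or
$X=[q_\sigma r_\pi]t_{a,c}$, where $\sigma$ and $\pi$ are arbitrary partitions. Its
\emph{valencies} are the parts of $\sigma$ and $\pi$, together with $a+c-2$ in the
second case. Its \emph{size} $E(X)$ is half the sum of its valencies. For
$b=0,1$, the size is the number of edges of the ribbon graphs being subdivided.

A component vanishes unless its size is an integer. Indeed, a term of degree $n$
in $[q_\sigma r_\pi]t_{a,c}$ satisfies $n\equiv|\sigma|+a\equiv|\pi|+c\pmod2$, and
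similarly for $F$. We only consider components of integer size. Those of size $0$
are $F_0$ and $\iota1$.

Extract from one of \eqref{R1}--\eqref{R4} an equation for a component of size
$E$. Call the \emph{total size} of a term the sum of the sizes of the one or two
components occurring in it. Inspection shows the following.
\begin{enumerate}
\item[(A)] In \eqref{R1}--\eqref{R3}, each term outside the braces has total size
$E-1$ and contains exactly one of the operators $I,\nabla,L$.
\item[(B)] In \eqref{R4}, the term outside the braces has size $E$. It is $\Theta$
applied to a component given by one of \eqref{R1}--\eqref{R3}.
\item[(C)] Each term inside braces has total size at most $E-1$ and contains none
of $I,\nabla,L$.
\item[(D)] The component $F_0$ occurs only through $\nabla F_0$.
\end{enumerate}
Hence the equations determine all components by induction on the size, those of
$t_{a,c}$ being computed before those of $F$. All inductions below follow this
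order.

When several equations apply, we choose as follows. For $t_{a,c}$ with $a,c\ge3$
we use \eqref{R3} rather than its mirror image. For $[q_\sigma r_\pi]F$ we use
\eqref{R4} with $c=\pi_1$ if $\pi\ne\emptyset$, and its mirror image with
$a=\sigma_1$ otherwise.

\begin{defi}\label{defplus}
Let $F^+$ and $t^+_{a,c}$ be defined by this recursion, with the same components of
size $0$, after deleting all terms in braces. Write $X^+$ for the component
corresponding to $X$. In this definition we regard $b$ and $\alpha$ as independent
variables. With $\sigma,\pi$ as in \eqref{hF}, put
\[
h_j^+=n\,[\,b^{g-2j}\alpha^j\,p_\lambda q_\sigma r_\pi]F^+ .
\]
\end{defi}

All coefficients of $F^+$ and $t^+_{a,c}$ are non-negative. They are also
homogeneous, if $\deg b=1$ and $\deg\alpha=2$. More precisely, suppose that $X$ has
size $E$ and $v$ valencies. Consider a term of $X^+$ with $\ell$ faces, where the
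faces are the factors $p_k$ and, for $t^+_{a,c}$, the root $x$. This term has
degree $E-v-\ell+2$.

This follows by induction. The three summands of $L$ raise $E$ by $1$, change
$\ell$ by $1,0,-1$, and carry the factors $1,b,\alpha$ respectively. The quantity
$E-v-\ell+2$ is additive in $\nabla F*t_{a,c}$, and it is preserved by \eqref{R1},
\eqref{R2} and \eqref{R4}. For the component in \eqref{hF}, the definition of $g$
gives
\begin{equation}\label{euler}
E-v-\ell+2=g .
\end{equation}
Therefore
\begin{equation}\label{hplus}
n\,[p_\lambda q_\sigma r_\pi]F^+=\sum_{0\le j\le g/2}h_j^+\,b^{g-2j}\alpha^j .
\end{equation}

\begin{rmq}
Take $\lambda=(n)$ with $n$ even, $\sigma=\emptyset$ and $\pi=(4)$. In the equation
for $t_{2,4}$, the terms outside the braces contribute
$(3n/2-2)b^2+\alpha n/2$, and those inside contribute $-b^2-\alpha$. Thus
$h^\lambda_{\mu\nu}=\frac n4(\frac n2-1)(3b^2+\alpha)$. For $n=4$ this is the known
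value $1+b+3b^2$.
\end{rmq}

\section{Bounds on the discarded terms}\label{upper}

The \emph{$\ell$-point functions} of a sequence $f$ and of a series $u$ are
\[
f(x_1,\dots,x_\ell)=\partial_{p_{x_2}}\!\cdots\partial_{p_{x_\ell}}f(x_1)\big|_{\bp=0},
\qquad
u(x_1,\dots,x_\ell)=\partial_{p_{x_1}}\!\cdots\partial_{p_{x_\ell}}u\big|_{\bp=0}.
\]
Write $\mathbf x=(x_1,\dots,x_\ell)$ and $K=\{2,\dots,\ell\}$. Then
\begin{align}
(Lf)(\mathbf x)&=\sum_{i\in K}f(x_1+x_i,x_{K\setminus i})+b(x_1-1)f(\mathbf x)
+\alpha\sum_{k<x_1}k\,f(x_1-k,k,x_K),\label{Lx}\\
(f*f')(\mathbf x)&=\sum_{A\sqcup B=K}\ \sum_{y+z=x_1}f(y,x_A)f'(z,x_B).\label{convx}
\end{align}
Likewise $(uf)(\mathbf x)=\sum_{A\sqcup B=K}u(x_A)f(x_1,x_B)$ and
$(\nabla u)(\mathbf x)=x_1u(\mathbf x)$. The operator $\Theta$ sums over the $\ell$
choices of the first variable. Throughout this section,
$n=x_1+\dots+x_\ell$.

\subsection{Generic face degrees}

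Let $\cG_d$ be the space of sequences or series $f$ such that, for every $\ell$,
the generating function
$\hat f=\sum_{\mathbf x}f(\mathbf x)w_1^{x_1}\cdots w_\ell^{x_\ell}$ is a finite
linear combination of fractions
\begin{equation}\label{frac}
\frac{w_1^{m_1}\cdots w_\ell^{m_\ell}}{\prod_{\{i,j\}\in\Gamma}(1-w_iw_j)}.
\end{equation}
Here $m_i\ge0$, and $\Gamma$ is a graph on $\{1,\dots,\ell\}$ with at most $d$
edges. Loops and multiple edges are allowed. We put $\cG_{-1}=0$.

\begin{lem}\label{rational}
If $X\ne F_0$ is a component of size $E$, then $X,X^+\in\cG_E$ and
$X-X^+\in\cG_{E-1}$.
\end{lem}

\begin{proof}
The operators $S$ and $\Theta$ preserve $\cG_d$. Products and convolutions send
$\cG_d\times\cG_{d'}$ to $\cG_{d+d'}$. We claim that $I$, $\nabla$ and $L$ send
$\cG_d$ to $\cG_{d+1}$.

The operator $I$ adds a loop at the vertex $1$. The operator $\nabla$ acts as
$w_1\partial_{w_1}$, which duplicates at most one edge in each resulting term. The
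last two summands of \eqref{Lx} also involve a single derivative, followed in the
last one by the identification of two variables. In the first summand of
\eqref{Lx}, suppressing the other variables, the $i$-th term has generating
function
\[
w_i\,\frac{\hat f(w_1)-\hat f(w_i)}{w_1-w_i}-\hat f(w_i).
\]
The divided differences of $(1-ww_j)^{-1}$ and $(1-w^2)^{-1}$ between $w=w_1$ and
$w=w_i$ are
\[
\frac{w_j}{(1-w_1w_j)(1-w_iw_j)}\qquad\text{and}\qquad
\frac{w_1+w_i}{(1-w_1^2)(1-w_i^2)}.
\]
By the Leibniz rule for divided differences, at most one edge is added. This
proves the claim.

We have $\iota1\in\cG_0$, and $\nabla F_0\in\cG_1$ by Lemma~\ref{base}. Induction
with (A)--(D) now gives $X,X^+\in\cG_E$, and shows that every term in braces lies
in $\cG_{E-1}$. The rest of $X-X^+$ is a sum of terms from outside the braces, in
each of which one component $Y$ is replaced by $Y-Y^+$. For the convolution we use
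\begin{equation}\label{diff}
\nabla F*t-\nabla F^+*t^+=\nabla(F-F^+)*t+\nabla F^+*(t-t^+).
\end{equation}
These terms lie in $\cG_{E-1}$ by induction.
\end{proof}

\begin{lem}\label{generic}
For $f\in\cG_d$ and $\ell\ge1$ there is a constant $\rho$ such that
$f(\mathbf x)=O(n^{d-\ell})$ on $\rho$-generic $\mathbf x$.
\end{lem}

\begin{proof}
Let $M$ be the vertex--edge incidence matrix of $\Gamma$, a loop giving an entry
$2$. The coefficient of $w^{\mathbf x}$ in \eqref{frac} counts the non-negative
integer solutions of $M\mathbf y=\mathbf x-\mathbf m$.

Suppose that a connected component of $\Gamma$ is bipartite, possibly an isolated
vertex. Its two-colouring gives a non-zero $\epsilon\in\{-1,0,1\}^\ell$ with
$\epsilon M=0$. Then there is no solution for $\rho$-generic $\mathbf x$ once
$\rho\ge\sum_im_i$.

Otherwise $M$ has rank $\ell$. A solution is then determined by at most $d-\ell$ of
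its coordinates, and each of them is at most $n$.
\end{proof}

\subsection{Arbitrary face degrees}

Call $\mathbf x$ \emph{$\rho$-balanced} if $|\pm x_1\pm\dots\pm x_\ell|\le\rho$ for
some choice of signs. We define two further spaces.
\begin{itemize}
\item $\cN_d$ consists of those $f$ whose $\ell$-point function is $O(n^{d-\ell})$
for $\ell\le d$ and is zero for $\ell>d$.
\item $\cR_d$ consists of the elements of $\cN_{d+1}$ that are supported on
$\rho$-balanced vectors for some $\rho$.
\end{itemize}
Both spaces increase with $d$ and are preserved by $S$ and $\Theta$. The operator
$\nabla$ raises their index by one.

\begin{lem}\label{calculus}
We have the following inclusions.
\begin{enumerate}
\item $L\cN_d\subset\cN_{d+1}$ and $L\cR_d\subset\cN_{d+1}+\cR_{d+1}$.
\item $I(\cN_d+\cR_d)\subset\cN_{d+1}$.
\item $\cN_d*(\cN_{d'}+\cR_{d'})\subset\cN_{d+d'}$ and
$\cR_d*\cR_{d'}\subset\cR_{d+d'}$.
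\item $\cN_d\cdot(\cN_{d'}+\cR_{d'})\subset\cN_{d+d'+1}$ and
$\cR_d\cdot\cR_{d'}\subset\cR_{d+d'+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The exponents in the definition of $\cN_d$ are non-negative, so in each bound we
may replace a partial sum of the variables by $n$. The required vanishing for
large $\ell$ is immediate in each case.

The first inclusion in (1) follows by bounding \eqref{Lx} term by term. Now let
$f\in\cR_d$ be supported on $\rho$-balanced vectors. The restriction of $Lf$ to
such vectors lies in $\cR_{d+1}$. If $\mathbf x$ is not $\rho$-balanced, only the
last sum in \eqref{Lx} survives. Moreover $(x_1-k,k,x_K)$ can then be balanced only
with opposite signs on its first two entries. This leaves $O(1)$ values of $k$, so
$(Lf)(\mathbf x)=O(n^{d+1-\ell})$.

The sums defining $If$ and $f*f'$ have $O(n)$ terms. If a factor lies in one of the
spaces $\cR$, its first variable is determined by its other variables up to $O(1)$
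choices, so only $O(1)$ terms are non-zero. In \eqref{convx} the two factors have
$\ell+1$ variables in total. These observations give the bounds in (2) and (3).
If $(y,x_A)$ is $\rho$-balanced and $(z,x_B)$ is $\rho'$-balanced, then
$(y+z,x_K)$ is $(\rho+\rho')$-balanced. This gives the support condition in (3).

Finally, (4) follows from $\cN_d\cdot\cN_{d'}\subset\cN_{d+d'}$, since a
concatenation of balanced vectors is balanced.
\end{proof}

Let $o(X)$ be the number of odd valencies of $X$. It is an even number.

\begin{lem}\label{size}
If $X\ne F_0$ is a component of size $E$, then $X,X^+\in\cN_E+\cR_E$. If
$o(X)>0$, then $X,X^+\in\cN_E$.
\end{lem}

\begin{proof}
We use induction, starting from $\iota1\in\cR_0$ and
$\nabla F_0\in\cN_1+\cR_1$. The terms of \eqref{R1} lie in $\cN_E$ by
Lemma~\ref{calculus}(2). In the other terms outside the braces, the numbers of odd
valencies of the components add up to $o(X)$. These terms therefore satisfy the
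claim, by (A), (B) and Lemma~\ref{calculus}(1),(3).

A term in braces with a single component lies in
$\cN_{E-1}+\cR_{E-1}\subset\cN_E$. It remains to consider the products
$(\partial F/\partial r_k)\,t_{a,c-k}$ in \eqref{R3}, which have total size $E-1$.
By Lemma~\ref{calculus}(4) they lie in $\cN_E+\cR_E$, and they lie in $\cN_E$ if
one factor has an odd valency. If neither factor has one, then $k$ and $a+c-k$ are
even, and hence $o(X)=0$.
\end{proof}

Call a component \emph{cubic} if all parts of $\sigma$ and $\pi$ equal $3$, and it
is extracted from $F$ or from $t_{a,c}$ with $(a,c)$ or $(c,a)$ in
$\{(1,1),(2,1),(1,3),(2,3)\}$.

\begin{lem}\label{cubic}
If $X$ is a cubic component of size $E\ge1$, then
$X-X^+\in\cN_{E-1}+\cR_{E-1}$. If $o(X)\ge4$, then $X-X^+\in\cN_{E-1}$.
\end{lem}

\begin{proof}
For a cubic component, \eqref{R3} is used only with $c=1$, and its mirror image
only with $a=1$. So each term in braces contains a single component. This
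component has size $E-1$ and arises by merging two valencies of $X$, so it has at
least $o(X)-2$ odd valencies. By Lemma~\ref{size}, these terms satisfy both
claims.

The terms outside the braces contain only cubic components. We treat their
contribution to $X-X^+$ by induction, noting that $Y-Y^+=0$ in size $0$. The first
claim follows from \eqref{diff} and Lemmas~\ref{calculus} and~\ref{size}.

Suppose that $o(X)\ge4$. The contribution of \eqref{R1} lies in $\cN_{E-1}$ by
Lemma~\ref{calculus}(2). In the terms $Lt$ and $\Theta t$ the number of odd
valencies is unchanged, so the induction hypothesis applies. In each convolution
in \eqref{diff}, either the factor containing the difference has at least four odd
valencies, or the other factor has an odd valency. In both cases one factor lies
in the corresponding space $\cN$, and Lemma~\ref{calculus}(3) concludes the proof.
\end{proof}

\section{Proofs of the main results}\label{proofs}

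Fix $g\ge2$ and $\ell\ge1$. For a leafless triple, let $\sigma,\pi$ be as in
\eqref{hF}. They have $v$ parts in total, all at least $3$. Put
$E=(|\sigma|+|\pi|)/2$. By \eqref{euler},
\begin{equation}\label{excess}
\sum_i(\sigma_i-2)+\sum_i(\pi_i-2)=2(g+\ell-2).
\end{equation}
Thus $v\ge1$, and only finitely many pairs $(\sigma,\pi)$ occur. We may therefore
fix this pair. Note that $n\equiv|\sigma|\equiv|\pi|\pmod 2$.

\subsection{A lower bound by lattice paths}

\begin{prop}\label{lower}
There is $C>0$ such that $h_j^+\ge C^{-1}n^{g+v-1}$ for all sufficiently large
$n\equiv|\sigma|\pmod2$, all $\lambda\vdash n$ of length $\ell$, and all
$0\le j\le g/2$.
\end{prop}

\begin{proof}
Write $U\succeq U'$ if $U$ is coefficientwise at least a positive constant times
$U'$. We first extract a single word of operators from the recursion for
$Y=[q_\sigma r_\pi]F^+$. Let $k$ be the part that the recursion removes.

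If $k$ is even, then \eqref{R4}, \eqref{R3} and \eqref{R2} give
\[
Y\succeq\Theta L^{k/2-1}\nabla Y',
\]
where $Y'$ is the component of $F^+$ with the part $k$ deleted.

If $k$ is odd, there is a second odd part $k'\ge3$. Since $L\iota1=0$, we have
$t^+_{1,3}=t^+_{3,1}=S\nabla F^+$. Using \eqref{R1} as well, we obtain
\[
Y\succeq\Theta L^{(k-1)/2}\,I\,S^iL^{(k'-3)/2}\,S\,\nabla Y'.
\]
Here $Y'$ has both $k$ and $k'$ deleted. The exponent $i$ is $1$ if these two parts
belong to the same partition, and $2$ otherwise.

Iterating, we get $Y\succeq\Theta W\nabla F_0$ for a word $W$ that does not depend
on $\lambda$. By \eqref{excess}, it consists of
\begin{itemize}
\item $g+\ell-2$ letters $L$,
\item $v-1$ letters equal to $I$ or to $\nabla\Theta$,
\item some number $s$ of letters $S$.
\end{itemize}
A pair $\{k,k'\}$ contributes an odd number of letters $S$ exactly when it has one
part in each of $\sigma$ and $\pi$. Hence $s\equiv|\sigma|\equiv n\pmod2$.

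We now expand $W\nabla F_0$ as a sum over paths whose height is the index $x$. The
letter $S$ goes up by one, and $I$ goes up by any non-negative even amount. Among
the terms of $\nabla\Theta$ there is a horizontal step of weight $x$. The letter $L$
makes one of three moves:
\begin{itemize}
\item a down step of length $k$, which creates a factor $p_k$;
\item a horizontal step, of weight $b(x-1)$;
\item an up step of length $k$, which removes a factor $p_k$ and has weight at
least $\alpha k$.
\end{itemize}

We keep only the following paths. Put $\varepsilon=1/(3\ell(v+1))$. Give each
letter $I$ an even increment in $[0,\varepsilon n]$. Define the integer $y$ by
requiring that $2y$, $s$ and these increments add up to $n$. A \emph{handle} is a
down step followed, at the next letter $L$, by an up step of the same length
$k\in[\varepsilon n/2,\varepsilon n]$.

If $2j<g$, start from the term $b$ of $\nabla F_0$ at height $2y$. Use the letters
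$L$, in order, for $g-2j-1$ horizontal steps, $j$ handles, and down steps of lengths
$\lambda_2,\dots,\lambda_\ell$.

If $2j=g$, start from the term $p_y$ at height $y$. Use the first letter $L$ to
remove $p_y$ by an up step. Use the others for $j-1$ handles and the same $\ell-1$
down steps.

In both cases all $g+\ell-2$ letters $L$ are used. The path ends at height
$\lambda_1$, and it contributes to the coefficient of
$b^{g-2j}\alpha^jp_\lambda$ in $\Theta W\nabla F_0$. Since $\lambda_1\ge n/\ell$,
the choice of $\varepsilon$ keeps all heights above $n/(4\ell)$ for large $n$.

Summing over the choices, each letter $I$, each letter $\nabla\Theta$ and each
horizontal $L$-step gives a factor of order at least $n$. So does the initial up
step when $2j=g$. Each handle gives a factor of order at least $n^2$. In both cases
the total is of order at least $n^{v-1}n^{g-1}$. Multiplying by $n$ proves the
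proposition.
\end{proof}

\subsection{Proof of Theorems~\ref{asym} and~\ref{main}}

The lower bound in Theorem~\ref{asym} is Proposition~\ref{lower}, because each of
the assumptions (i) and (ii) implies $n>\rho$.

Let $X=[q_\sigma r_\pi]F$ and fix $\alpha>0$. We claim that, for $\rho$ large enough,
\begin{equation}\label{error}
[p_\lambda](X-X^+)=O(n^{E-1-\ell})=O(n^{g+v-3}).
\end{equation}
Under assumption (i), this follows from Lemmas~\ref{rational} and~\ref{generic}.
Under assumption (ii), the component $X$ is cubic, and $o(X)=2(g+\ell-2)$ by
\eqref{excess}. If $\ell\ge2$, then $o(X)\ge4$ and Lemma~\ref{cubic} gives
\eqref{error}. If $\ell=1$, then $\lambda=(n)$ is $\rho$-generic and we are in case
(i).

By \eqref{refined}, \eqref{hF} and \eqref{hplus}, the estimate \eqref{error} says
that
\[
\sum_j(h_j-h_j^+)(\alpha-1)^{g-2j}\alpha^j=O(n^{g+v-2}).
\]
The polynomials $(\alpha-1)^{g-2j}\alpha^j$ are linearly independent and have
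degree at most $g$. We apply the estimate at $\alpha=1,\dots,g+1$, with the largest
of the corresponding constants $\rho$. Linear inversion gives
$h_j-h_j^+=O(n^{g+v-2})$, which proves Theorem~\ref{asym}.

Increasing $\rho$ so that $\rho\ge C^2$, we obtain $h_j>0$ for every $j$. Since the
$h_j$ are integers \cite{Moz}, Theorem~\ref{main} follows. \qed

\subsection{Proof of Corollary~\ref{MJ}}

Write $\tau$ as the exponential of its logarithm. This expresses
$c^\lambda_{\mu\nu}$ as a linear combination, with positive rational coefficients,
of products
\[
\alpha^{\ell-m}\prod_{i=1}^mh^{\lambda^i}_{\mu^i\nu^i},\qquad m\le\ell,
\]
where the parts of $\lambda,\mu,\nu$ are distributed among the $m$ triples. Each of
these triples is leafless, and each $\lambda^i$ is $\rho$-generic.

The left-hand side of \eqref{excess} is non-negative for each triple and is
additive over the triples. Hence only finitely many values of the Euler genus and
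of the number of faces occur. For $\rho$ large enough, every factor lies in
$\mathbb N[b]$, either by Theorem~\ref{main} or because its Euler genus is at most
$1$. Thus $c^\lambda_{\mu\nu}$ has non-negative coefficients, and they are integers
by \cite{BD1}. \qed

\begin{rmq}
When larger vertex degrees are present, the discarded terms can have the same order
as the main term on the excluded hyperplanes. Our argument says nothing there. It
also does not provide an explicit statistic of non-orientability on maps.
\end{rmq}

\end{document}
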